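\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pke}{{\mathrm{pke}}}
\newcommand{\dR}{{\mathrm{dR}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ho}{\widehat{\otimes}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dlog}{\mathrm{dlog}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
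\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tX}{\widetilde{\mathcal{X}}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\hw}{\widehat{\omega}}
\newcommand{\OB}{\mathcal{O}\mathbb{B}_{\mathrm{dR}}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}

\title{A short proof of the surjectivity of the overconvergent Eichler-Shimura morphisms.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents \pagebreak

\section{Introduction.}

This note gives a short proof of the two main theorems of Andreatta and Iovita on overconvergent Eichler-Shimura morphisms, \cite[Thm.~1.1 \& 1.2]{AI1}.

Let $p>2$ be a prime and let $N\ge 5$ be prime to $p$. Let $B$ be the ring of integers of a finite extension of $\Q_p$, or the ring of functions bounded by $1$ on an open disk strictly contained in a component of weight space. Let $k\colon \Z_p^\ast\to B^\ast$ be a weight, the universal one in the second case. Define $u\in B[1/p]$ by $k(x)=\exp(u\log x)$ for $x$ near $1$.

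Write $\cX$ for the log adic modular curve over $\C_p$ of level $\Gamma=\Gamma_1(N)\cap\Gamma_0(p^m)$, and $\bD_k$ for its pro-Kummer \'etale sheaf of weight $k$ distributions. Write $\cY$ for the affinoid over $\Q_p$ on which $|p|\le|\mathrm{Ha}|^{p^r}$ and the level subgroup is the canonical one; here $\mathrm{Ha}$ is a local lift of the Hasse invariant and $r$ is large. For an integer $b\ge0$, a superscript $(b)$ denotes the part of slope $\le b$ for $U_p$. As in \cite{AI1}, this notation presupposes slope decompositions, which exist after shrinking the disk. The Hodge-Tate Eichler-Shimura map of \cite{AIS} and \cite{AI1}, whose definition is recalled in \S\ref{sec:maps}, is a Galois and Hecke equivariant map
$$
\Psi_{{\rm HT},b}\colon \rH^1\bigl(\cX_\pke,\bD_k(1)\bigr)^{(b)}\ho\C_p\lra \rH^0\bigl(\cY,\omega^{k+2}\bigr)^{(b)}\ho\C_p .
$$
Consider the following condition, which is empty if $b=0$:
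\begin{equation}\label{eq:hyp}
\prod_{i=0}^{b-1}(u-i)\in\bigl(B[1/p]\bigr)^\ast .
\end{equation}

\begin{theorem}\label{thm:HT}
If (\ref{eq:hyp}) holds, then $\Psi_{{\rm HT},b}$ is surjective.
\end{theorem}

For the second theorem let $\bW_k$ be the filtered sheaf with connection of \cite{AI2}, with $p$ inverted. It interpolates the symmetric powers of the de Rham cohomology of the universal elliptic curve.

\begin{theorem}\label{thm:dR}
a) For every $k$ and $b$ one has a natural $B\ho B_\dR^+$-linear map, commuting with the Galois and Hecke actions,
$$
\rho_k\colon \rH^1\bigl(\cX_\pke,\bD_k\bigr)^{(b)}\ho B_\dR^+\lra \rH^1_\dR\bigl(\cY,\bW_k\bigr)^{(b)}\ho\,\Fil^{-1}B_\dR .
$$

b) If (\ref{eq:hyp}) holds, then $\rH^1_\dR(\cY,\bW_k)^{(b)}=\rH^0(\cY,\omega^{k+2})^{(b)}$ and $\rho_k$ is surjective.
\end{theorem}

Generic surjectivity goes back to \cite{AIS}; see \cite{CHJ} for Shimura curves. The proof of Theorem \ref{thm:HT} in \cite{AI1} adapts Kassaei's gluing method. It uses two infinite filtrations of $\bD_k\ho\hO$, a splitting of the powers of $U_p$, bounds for the torsion in pro-Kummer \'etale cohomology, an infinite approximation process, and the classicality theorems of Coleman and Stevens. Later, Rodr\'iguez Camargo \cite{RC} obtained a full Eichler-Shimura sequence from higher Coleman theory and proved it exact in small slope near a classical weight. Pan \cite{Pa} described the highest weight vectors of completed cohomology, one weight at a time, using relative Sen theory and sheaves of locally analytic vectors. These methods are extended to $\mathrm{GSp}_4$ in \cite{DRW} and \cite{BCGP}.

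Our proof of Theorem \ref{thm:HT} needs none of these tools. Its inputs from $p$-adic Hodge theory are the foundational results (A), (B), (C) of \S\ref{sec:curve}, which already enter the definition of the map. It rests on the first two points below.

\medskip

1) {\it An Eichler integral.}

\medskip

The Eichler-Shimura map factors through cohomology with coefficients in the analytic functions of a variable $y$ on a small disk; these coefficients also appear in \cite{RC}. With them, a preimage of an overconvergent form $f$ can be written down. If $\fz$ is the Hodge-Tate period and $j$ the factor of automorphy, it is given near the ordinary locus by the cocycle
$$
g\longmapsto \frac{f}{y-\fz}\int_1^{\,j(g,y)/j(g,\fz)}w^u\,dw .
$$
On a circle $|\fz|=|p^n|$ this cocycle is a coboundary, so its class extends to all of $\cX$.

The closest earlier work is that of Howe \cite{Ho}. He uses the same Mayer-Vietoris covering to attach to $f$ the class of $f/\fz$ in completed cohomology, and detects this class by a boundary map in group cohomology. The boundary map returns $f$ multiplied by $\pm(u+1)$, so weight one is excluded there, whereas Theorem \ref{thm:HT} includes it. The integral above has the factor $u+1$ divided out. The new point is that it is still a coboundary on the circle, by one formula valid for all weights and in families.

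\medskip

2) {\it From functions to distributions.}

\medskip

Distributions map to functions through the kernel $(1+zy)^u$. This kernel is familiar from the pairing of Kim and Bella\"iche \cite{Be} and from \cite[\S3.4]{AI1}. Condition (\ref{eq:hyp}) puts $1,y,\dots,y^b$ in the image, and on the higher powers of $y$ the operator $U_p$ is divisible by $p^{b+1}$, as in Stevens' control theorem \cite{PS}. Since $\Gamma$ is free, a geometric series finishes the proof.

\medskip

3) {\it On the de Rham map.}

\medskip

We follow the plan of \cite[\S6]{AI1}: raise the comparison map of the universal elliptic curve to the power $k$, and check surjectivity modulo $t$. We work modulo $\Fil^s$ from the start. Then the $k$-th power lies in a subsheaf of $\bW_k$ of finite rank, and no crystalline period sheaves are needed.

\section{Preliminaries.}

\subsection{Weights and slopes.}\label{sec:weights}

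Put $S=B[1/p]$, a Banach algebra with unit ball $B$. Completed tensor products are those of $\Q_p$-Banach spaces. We write $V_{\C_p}=V\ho\C_p$ and $V\ho B_\dR^+=\varprojlim_s V\ho (B_\dR^+/t^s)$. Every $\Q_p$-Banach space $V$ has an orthonormal basis for an equivalent norm. So, by the open mapping theorem, $V\ho-$ preserves surjections and acyclic complexes of Banach spaces. (One may instead complete for the weak topology of $B$. The slope $\le b$ parts are finite over $S$, so this only extends scalars in the two theorems, and surjectivity is preserved.)

Fix $n\ge1$ such that $p^{n-1}u\in B$ and $k(x)=\exp(u\log x)$ on $1+p^n\Z_p$. The series
$$
x^u=\sum_{i\ge0}\binom ui(x-1)^i,\qquad L(x)=\int_1^xw^u\,dw=\sum_{i\ge0}\binom ui\frac{(x-1)^{i+1}}{i+1}
$$
have radius of convergence greater than $|p^n|$. They can therefore be evaluated at any element $x$ of a commutative Banach $S$-algebra such that $x-1$ has spectral radius $\le|p^n|$. For such $x$ and for $a\in\Z_p^\ast$ we put $k(ax)=k(a)x^u$. We have
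\begin{equation}\label{eq:L}
L(xx')=L(x)+x^{u+1}L(x').
\end{equation}
Indeed, this is an identity of power series over a polynomial ring $\Q[u]$, where it follows from $(u+1)L(x)=x^{u+1}-1$.

A polynomial {\it of slope $\le b$} is one of the form $P(T)=1+\sum_{i\ge1}c_iT^i$ with $c_i\in p^{-ib}B$. A slope $\le b$ decomposition of an $S[U_p]$-module is a decomposition $H=H^{(b)}\oplus H'$ with two properties: $H^{(b)}$ is finite over $S$ and killed by $P(U_p)$ for some such $P$, and $P(U_p)$ is bijective on $H'$ for every such $P$. Maps of $S[U_p]$-modules respect these decompositions. If $H$ is a Banach module and $U_p$ is continuous, the projectors are continuous.

\subsection{Functions and distributions.}

We assume $m\ge 2n$; by Remark \ref{rmk:level} this is no restriction. Let $\Delta$ be the monoid of matrices $g=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ over $\Z_p$ with $\det g\neq0$, $\alpha\in\Z_p^\ast$ and $\gamma\in p^m\Z_p$. Put $K=\Delta\cap\mathrm{GL}_2(\Z_p)$. The operator $U_p$ is attached to the cosets of the matrices $g_i=\left(\begin{smallmatrix}1&i\\0&p\end{smallmatrix}\right)$, $0\le i<p$. Set
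$$
j(g,x)=\alpha+\beta x,\qquad gx=\frac{\gamma+\delta x}{\alpha+\beta x}.
$$
Then
\begin{equation}\label{eq:mobius}
j(gh,x)=j(g,hx)\,j(h,x),\qquad gy-gx=\frac{\det(g)\,(y-x)}{j(g,y)\,j(g,x)} .
\end{equation}

Let $A=S\langle y/p^{2n}\rangle$. Let $D$ be the continuous $S$-dual of the space of functions $\psi\colon\Z_p\to S$ that are analytic on cosets of $p^l\Z_p$, for any fixed $l\ge0$. The monoid $\Delta$ acts on both on the right, by operators of norm $\le1$:
$$
(\phi|g)(y)=k\bigl(j(g,y)\bigr)\phi(gy),\qquad
(\mu|g)(\psi)=\mu\Bigl(z\mapsto k(\alpha+\gamma z)\,\psi\Bigl(\frac{\beta+\delta z}{\alpha+\gamma z}\Bigr)\Bigr).
$$
The actions of $K$ are continuous. The module $D$ is the usual module of weight $k$ distributions on $\Z_p^\ast\times\Z_p$.

\begin{lemma}\label{lemma:I}
The continuous map
$$
I\colon D\lra A,\qquad I(\mu)=\mu\bigl(z\mapsto(1+zy)^u\bigr)=\sum_{i\ge0}\binom ui\mu(z^i)\,y^i
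$$
is $\Delta$-equivariant. If (\ref{eq:hyp}) holds, its image contains $1,y,\dots,y^b$.
\end{lemma}

\begin{proof}
Both $I(\mu|g)$ and $I(\mu)|g$ equal $\mu\bigl(z\mapsto k(\alpha+\beta y+\gamma z+\delta zy)\bigr)$. The distribution $\psi\mapsto\psi^{(i)}(0)/i!$ is sent to $\binom ui y^i$, and (\ref{eq:hyp}) makes $\binom ui$ a unit for $i\le b$.
\end{proof}

\section{The modular curve and its sheaves.}\label{sec:curve}

This section recalls the definition of $\Psi_{{\rm HT},b}$, in the coordinates of \cite{CHJ}. The material is standard.

\subsection{The Hodge-Tate period.}

Let $E$ be the universal elliptic curve and $\cT=T_p(E^\vee)$, a local system on $\cX_\pke$ with $\det\cT=\Z_p(1)$. Write $\hO$ for the completed structure sheaf and $\hw=\omega\otimes\hO$. The Hodge-Tate sequence is
\begin{equation}\label{eq:HT}
0\lra\hw^{-1}(1)\lra\cT\otimes\hO\stackrel{\dlog}{\lra}\hw\lra0 .
\end{equation}
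Let $\tX\to\cX$ be the $K$-torsor of bases $(e_0,e_1)$ of $\cT$ such that $e_1$ modulo $p^m$ annihilates the level subgroup. Put
$$
\fs=\dlog(e_0),\qquad \fz=\dlog(e_1)/\dlog(e_0),\qquad \epsilon=e_0\wedge e_1 .
$$
The monoid $\Delta$ acts on $\tX$, $\cT$ and $\omega$ through isogenies, with $g^\ast e_0=\alpha e_0+\beta e_1$ and $g^\ast e_1=\gamma e_0+\delta e_1$. Hence
\begin{equation}\label{eq:action}
g^\ast\fz=g\fz,\qquad g^\ast\fs=j(g,\fz)\,\fs,\qquad g^\ast\epsilon=\det(g)\,\epsilon .
\end{equation}
In this section and the next, Tate twists are twists by powers of $\det\cT$, with this action of $\Delta$. We use the following theorem of Scholze \cite[Thm.~III.1.2 \& \S III.3]{S2}.

\begin{itemize}
\item[(A)] The inverse image under $\fz\colon\tX\to\mathbb{P}^1$ of a rational subset of the closed unit disk is an affinoid perfectoid $\mathrm{Spa}(R,R^+)$. It comes from an affinoid at every sufficiently deep finite level, and the functions of finite level are dense in $R$.
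\end{itemize}

For $n\le\nu\le 2n$ let $\tX^{(\nu)}=\mathrm{Spa}(R_\nu,R_\nu^+)$ be the locus $|\fz|\le|p^\nu|$. It is stable under $\Delta$, so it descends to an open $\cX^{(\nu)}\subset\cX$. The section $\fs$ generates $\omega$ on it. For $r$ large we have $\cY_{\C_p}\subset\cX^{(2n)}$, and a power of the correspondence $U_p$ maps $\cX^{(2n)}$ into $\cY_{\C_p}$; see \cite[\S III.3]{S2}.

A $\Delta$-equivariant sheaf on $\tX$ or $\tX^{(\nu)}$ descends to $\cX_\pke$ or $\cX^{(\nu)}_\pke$. Its cohomology there carries an operator $U_p$, which commutes with the maps induced by equivariant morphisms of sheaves.

\subsection{\'Etale sheaves.}

Let $V$ be a $\Q_p$-Banach space with a continuous action of $K$ preserving its unit ball $V^o$. It defines sheaves $\bV$ and $\bV\ho\hO$ on $\cX_\pke$: descend $V^o/p^s$ and $V^o/p^s\otimes\cO^+$ from $\tX$, take the limit over $s$, and invert $p$. For $V=D$ and $V=A$ we write $\bD_k$ and $\bA_k$. The primitive comparison theorem \cite[Thm.~6.2.1]{DLLZ1}, combined with purity \cite[\S4.6]{DLLZ1} and the comparison with Betti cohomology, reads as follows.

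\begin{itemize}
\item[(B)] If $\mathbb{G}$ is the local system of a finite $K$-module $G$ of $p$-power order, then $\rH^i(\cX_\pke,\mathbb{G})=\rH^i(\Gamma,G)$, and $\rH^i(\cX_\pke,\mathbb{G})\otimes\cO_{\C_p}\to\rH^i(\cX_\pke,\mathbb{G}\otimes\cO^+)$ is an almost isomorphism.
\end{itemize}

\begin{lemma}\label{lemma:comparison}
We have $\rH^1(\cX_\pke,\bV)=\rH^1(\Gamma,V)$ and $\rH^1(\cX_\pke,\bV\ho\hO)=\rH^1(\Gamma,V_{\C_p})$, functorially in $V$ and compatibly with Hecke correspondences.
\end{lemma}

\begin{proof}
The discrete $K$-module $V^o/p^s$ is the filtered union of its finite submodules. The groups in (B) commute with filtered colimits, so (B) holds for $V^o/p^s$. Now take derived limits over $s$ and invert $p$. The higher inverse limits of the sheaves (almost) vanish by \cite[Lemma 3.18]{S1}, applied to the basis of log affinoid perfectoid objects of \cite[\S\S5.3--5.4]{DLLZ1}.
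\end{proof}

\subsection{The sheaf $\omega^k$.}\label{sec:omega}

Tensoring (\ref{eq:HT}) with $\hw(-1)$ gives an extension $0\to\hO\to\cE\to\hw^2(-1)\to0$. The next statement is due to Faltings \cite{Fa}; in the present language see \cite[\S4.2]{Pa} and \cite{RC}.

\begin{itemize}
\item[(C)] Under the Kodaira-Spencer isomorphism of $\omega^2$ with the sheaf $\Omega$ of log differentials, $\cE$ is, up to sign, the Faltings extension twisted by $(-1)$. For an affinoid open $\cU$ of a modular curve of finite level over $\C_p$ we have $\rH^0(\cU_\pke,\hO)=\cO(\cU)$, the boundary map $\partial\colon\omega^2(\cU)(-1)\to\rH^1(\cU_\pke,\hO)$ is bijective, and the higher cohomology of $\hO$ vanishes.
\end{itemize}

On $\cX^{(n)}_\pke$ define $\hw^k$ by descending $(S\ho\hO)\cdot\fs^k$, where $g^\ast\fs^k=k\bigl(j(g,\fz)\bigr)\fs^k$. Its direct image on the analytic site is the usual modular sheaf $\omega^k$; see \cite[\S2]{CHJ} and \cite{RC}. By (A) there is a section $\eta$ of $\omega$, of finite level, with $\eta/\fs\in1+p^nR_n^+$. At that level $\hw^k$ is free over $S\ho\hO$ on the generator $\eta^k:=(\eta/\fs)^u\fs^k$. Put
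$$
M_\nu=\rH^0\bigl(\cX^{(\nu)},\omega^{k+2}\bigr)(-1).
$$

\begin{lemma}\label{lemma:boundary}
The description of cohomology in (C) remains valid after applying $S\ho-$ to the sheaves and to the groups. The boundary map $\partial\colon M_\nu\to\rH^1(\cX^{(\nu)}_\pke,\hw^k)$ of $\cE\otimes\hw^k$ is bijective.
\end{lemma}

\begin{proof}
Take a hypercovering of $\cU$ by finite disjoint unions of log affinoid perfectoid objects. The sections of $\hO$ on it form a complex $Q^\bullet$ of Banach $\cO(\cU)$-modules which computes the cohomology of $\hO$, and $S\ho Q^\bullet$ computes that of $S\ho\hO$. As $\omega^2(\cU)$ is finite projective, (C) gives a continuous quasi-isomorphism $\cO(\cU)\oplus\omega^2(\cU)(-1)[-1]\to Q^\bullet$. Its cone stays acyclic after $S\ho-$, which proves the first claim. The second claim follows at a finite Galois level where $\eta^k$ is defined, and then on $\cX^{(\nu)}$ by taking invariants under a finite group.
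\end{proof}

Thus an element of $M_\nu$ has the form $f\,\fs^{k+2}\epsilon^{-1}$, where $f\in S\ho R_\nu$ satisfies
\begin{equation}\label{eq:form}
g^\ast f=\det(g)\,k\bigl(j(g,\fz)\bigr)^{-1}j(g,\fz)^{-2}f\qquad(g\in K).
\end{equation}
We denote it simply by $f$. The operator $U_p$ on $M_\nu$ has the usual normalization, the factor $1/p$ coming from $\epsilon^{-1}$. Since $g_i\fz=p\fz/(1+i\fz)$, it maps $M_{\nu+1}$ to $M_\nu$.

To compute $\partial f$, lift $f$ to $f\,\fs^{k+1}\epsilon^{-1}\otimes e_0$. We have $g^\ast e_0=j(g,\fz)e_0+\beta(e_1-\fz e_0)$, and $e_1-\fz e_0$ is the generator $\fs^{-1}\epsilon$ of $\hw^{-1}(1)$. Therefore $\partial f$ is the class of the cocycle
\begin{equation}\label{eq:partial}
K\ni g\longmapsto \frac{\beta}{j(g,\fz)}\,f\,\fs^k .
\end{equation}

\subsection{The Eichler-Shimura maps.}\label{sec:maps}

Over $\cX^{(2n)}$ we can evaluate at $y=\fz$. By (\ref{eq:action}) the map
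$$
\ev\colon\bA_k\ho\hO\lra\hw^k,\qquad \phi\longmapsto\phi(\fz)\,\fs^k
$$
is $\Delta$-equivariant. Restricting to $\cX^{(2n)}$ and applying $\ev$, we get
$$
\Psi_A\colon\rH^1(\Gamma,A_{\C_p})=\rH^1\bigl(\cX_\pke,\bA_k\ho\hO\bigr)\lra\rH^1\bigl(\cX^{(2n)}_\pke,\hw^k\bigr)\stackrel{\partial^{-1}}{\lra}M_{2n}.
$$
Put $\Psi_D=\Psi_A\circ I\colon \rH^1(\Gamma,D_{\C_p})\to M_{2n}$. The maps of sheaves involved are defined over $\Q_p$ and are functorial for isogenies, so $\Psi_A$ and $\Psi_D$ are Galois and Hecke equivariant.

The composite $\ev\circ I$ sends $\mu$ to $\mu\bigl(z\mapsto\dlog(e_0+ze_1)^k\bigr)$. This is the map of sheaves which defines the Eichler-Shimura morphism in \cite{AIS} and \cite{AI1}. So $\Psi_{{\rm HT},b}$ is the map induced by $\Psi_D$ on $\rH^1(\Gamma,D)^{(b)}\ho\C_p$, twisted by $(1)$ and followed by restriction to $\cY_{\C_p}$.

\begin{remark}\label{rmk:level}
Restriction from level $p^m$ to level $p^{m+1}$ has an inverse up to $U_p$. Restriction of forms from $\cX^{(2n)}$ to $\cY_{\C_p}$, or from one value of $r$ to a larger one, has an inverse up to a power of $U_p$. These maps therefore transport slope decompositions and are isomorphisms on slope $\le b$ parts. This is why we may enlarge $m$ and $r$. It also shows that $M_{2n}$ has a slope decomposition over $S_{\C_p}$, with $M_{2n}^{(b)}=\rH^0(\cY,\omega^{k+2})^{(b)}\ho\C_p(-1)$.
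\end{remark}

\section{Surjectivity of the Hodge-Tate map.}

Theorem \ref{thm:HT} follows from two propositions. The first requires no condition on the weight or the slope.

\begin{proposition}\label{prop:lift}
The image of $\Psi_A$ contains the restriction of every $f\in M_n$. In particular it contains $U_p^nM_{2n}$.
\end{proposition}

\begin{proof}
{\bf Step 1.} {\it A cocycle over $\cX^{(n)}$.} Let $\cR=(S\ho R_n)\langle y/p^n\rangle$. For $g\in K$, extend $g^\ast$ from $R_n$ to $\cR$ by $g^\ast y=gy$, and put $\phi|g=k\bigl(j(g,y)\bigr)g^\ast\phi$. The element $(y-\fz)/p^n$ is another coordinate of this Tate algebra. So $y-\fz$ is not a zero divisor, and by (\ref{eq:mobius}) both actions extend to $\cR[1/(y-\fz)]$. Put
$$
F=\frac{f}{y-\fz},\qquad r_g=\frac{j(g,y)}{j(g,\fz)}=1+\frac{\beta}{j(g,\fz)}(y-\fz).
$$
Then $r_g\in1+p^nR_n^+\langle y/p^n\rangle$. From (\ref{eq:mobius}) and (\ref{eq:form}) we get
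$$
r_{gh}=r_h\cdot h^\ast r_g,\qquad F|g=r_g^{u+1}F .
$$
Define
\begin{equation}\label{eq:c}
c(g)=F\,L(r_g)=f\sum_{i\ge0}\frac1{i+1}\binom ui\Bigl(\frac{\beta}{j(g,\fz)}\Bigr)^{i+1}(y-\fz)^i .
\end{equation}
The series shows that $c(g)$ lies in $\cR$ and is continuous in $g$. By (\ref{eq:L}),
$$
c(g)|h+c(h)=F\bigl(r_h^{u+1}L(h^\ast r_g)+L(r_h)\bigr)=F\,L(r_{gh})=c(gh).
$$
Restricting to $|y|\le|p^{2n}|$, we obtain a continuous cocycle $K\to A\ho R_n$. It is a \v{C}ech cocycle for the $K$-torsor $\tX^{(n)}\to\cX^{(n)}$, so it defines a class $[c]\in\rH^1(\cX^{(n)}_\pke,\bA_k\ho\hO)$. Setting $y=\fz$ in (\ref{eq:c}) gives (\ref{eq:partial}). Hence $\ev[c]=\partial f$ on $\cX^{(2n)}$.

\medskip
\noindent
{\bf Step 2.} {\it The class vanishes on the circle.} Let $\mathrm{Spa}(R,R^+)\subset\tX$ be the locus $|\fz|=|p^n|$. As $m>n$, it is stable under $K$ and descends to an open $\cC\subset\cX^{(n)}$. On it we have $y/\fz\in p^nR^+\langle y/p^{2n}\rangle$. So $y-\fz$ is a unit of $A\ho R$, and $F\in A\ho R$. Consider
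$$
\Theta=(\fz-y)\,\fs^2\epsilon^{-1}.
$$
By (\ref{eq:mobius}) and (\ref{eq:action}) we have $g^\ast\Theta=r_g^{-1}\Theta$. By (A) we can approximate the generator $\fz\,\fs^2\epsilon^{-1}$ of $\omega^2(-1)$ by a generator $\theta$ fixed by an open subgroup $K'\subset K$, so that their ratio lies in $1+p^nR^+$. Then
$$
\lambda:=\Theta/\theta\in1+p^nR^+\langle y/p^{2n}\rangle,\qquad \lambda=r_g\cdot g^\ast\lambda\quad(g\in K').
$$
Put $G=F\,L(\lambda)\in A\ho R$. For $g\in K'$, formula (\ref{eq:L}) gives
$$
G-G|g=F\bigl(L(r_g\cdot g^\ast\lambda)-r_g^{u+1}L(g^\ast\lambda)\bigr)=F\,L(r_g)=c(g).
$$
So $c$ is a coboundary on $K'$. Restriction to a subgroup of finite index is injective on cohomology with coefficients in a $\Q$-vector space. Therefore $[c]$ vanishes on $\cC$.

\medskip
\noindent
{\bf Step 3.} {\it Gluing.} The locus $|\fz|\ge|p^n|$, which includes $\fz=\infty$, descends to an open $\cV\subset\cX$. We have $\cX^{(n)}\cup\cV=\cX$ and $\cX^{(n)}\cap\cV=\cC$. By Step 2 and the Mayer-Vietoris sequence, some $\xi\in\rH^1(\cX_\pke,\bA_k\ho\hO)$ restricts to $[c]$ on $\cX^{(n)}$ and to $0$ on $\cV$. By Step 1, $\Psi_A(\xi)$ is the restriction of $f$.
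\end{proof}

\begin{proposition}\label{prop:control}
Assume (\ref{eq:hyp}). For every polynomial $P$ of slope $\le b$ we have
$$
\rH^1(\Gamma,A_{\C_p})=I\bigl(\rH^1(\Gamma,D_{\C_p})\bigr)+P(U_p)\,\rH^1(\Gamma,A_{\C_p}).
$$
\end{proposition}

\begin{proof}
The group $\Gamma$ is free of finite rank $d$. Evaluation on free generators identifies the space $Z$ of cocycles $\Gamma\to A_{\C_p}$ with the Banach space $A_{\C_p}^d$, and $\Vert c(\sigma)\Vert\le\Vert c\Vert$ for all $\sigma\in\Gamma$. The cocycles coming from $D_{\C_p}$ form the submodule $Z'=I(D_{\C_p})^d$. The operator $U_p$ acts on $Z$, preserving $Z'$, by
$$
(U_pc)(\sigma)=\sum_{i=0}^{p-1}c(\sigma_i)|g_{i'},\qquad\mbox{where } g_i\sigma=\sigma_ig_{i'}\mbox{ with }\sigma_i\in\Gamma .
$$
Define an $S$-linear operator $U'$ on $Z$ by the same formula on the free generators $\sigma$, after deleting from each $c(\sigma_i)$ its terms of degree $\le b$ in $y$. By Lemma \ref{lemma:I}, $U_p-U'$ takes values in $Z'$. So $U'$ also preserves $Z'$, and it agrees with $U_p$ on $Z/Z'$.

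Since $y^e|g_i=p^ey^e(1+iy)^{u-e}$, we have $\Vert U'\Vert\le|p|^{b+1}$. Hence $\Vert P(U')-1\Vert<1$, and $P(U')$ is bijective on $Z$. It follows that $P(U_p)$ is surjective on $Z/Z'$, which is the claim.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm:HT}.}
Put $H=\rH^1(\Gamma,D)$ and $M=M_{2n}$. Choose $P$ of slope $\le b$ such that $P(U_p)$ kills $H^{(b)}$ and $M^{(b)}$. The equality $H=H^{(b)}+P(U_p)H$ says that a continuous map $S^e\oplus D^d\oplus D\to D^d$ is onto; its components are cocycles generating $H^{(b)}$, the operator $P(U_p)$ on cocycles, and the coboundary. This map stays onto after $\ho\C_p$. So $\rH^1(\Gamma,D_{\C_p})$ is the sum of the images of $H^{(b)}\ho\C_p$ and of $P(U_p)$.

Let $f\in M^{(b)}$. Since $P(0)=1$, we have $f=\bigl(1-P(U_p)\bigr)^nf\in U_p^nM$. By Proposition \ref{prop:lift}, $f$ is in the image of $\Psi_A$. By Proposition \ref{prop:control} and the previous paragraph, there is $x\in H^{(b)}\ho\C_p$ with $f-\Psi_D(x)\in P(U_p)M$. This difference also lies in $M^{(b)}$, so it is zero. \qed

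\section{The $B_\dR$-comparison.}

In this section we prove Theorem \ref{thm:dR}. Pro-Kummer \'etale sheaves are taken on $\cY_{\C_p}$.

\subsection{Period sheaves and the sheaves $\bW_k$.}

Let $\OB^+\subset\OB$ be the logarithmic period sheaves of \cite[\S2.2]{DLLZ2}, with their filtration and connection. For $s\ge1$ put
$$
\cB_s^+=\OB^+/\Fil^s\ \subset\ \cB_s=\Fil^0\OB/\Fil^s .
$$
On small log affinoid perfectoid objects, $\cB_s^+$ takes values in Banach algebras, and it is a nilpotent thickening of $\hO$. The sheaf $\cB_s$ is the increasing union of the sheaves of Banach spaces $t^{-i}(\Fil^i\OB^+/\Fil^{i+s})$, and we form $S\ho\cB_s$ termwise. The graded pieces of $\cB_s$ are Tate twists of $\cB_1$, and $\cB_1=\varinjlim_i\mathrm{Sym}^i\cE$ by (C).

Let $\rH_E\supset\omega$ be the logarithmic de Rham cohomology of $E$. We need two more published results. The first is the relative de Rham comparison theorem; see \cite[Thm.~8.8]{S1}, \cite[\S3.2]{DLLZ2} and \cite[\S4.1]{Pa}.

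\begin{itemize}
\item[(D)] There is a Galois equivariant map $\iota\colon\cT\to(\rH_E\otimes\OB^+)^{\nabla=0}$, functorial for isogenies, whose reduction modulo $\Fil^1\OB^+$ is $\dlog$.
\end{itemize}

(The theorem is often stated with $\Fil^0\OB$ in place of $\OB^+$. The horizontal sections are the same, because $\rH_E\otimes\OB^+$ locally has a horizontal basis.) The second is the description of $\bW_k$ in \cite[\S3]{AI2}.

\begin{itemize}
\item[(E)] On a finite cover of $\cY$, take $\eta$ as in \S\ref{sec:omega} and complete it to a basis $\eta,\eta'$ of $\rH_E$. Then $\Fil_i\bW_k$ is free over $S\ho\cO$ on the symbols $\eta^{k-e}(\eta')^e$, $0\le e\le i$. Changes of basis and isogenies act by the binomial formula, and $\nabla$ acts by the Leibniz rule. The complex
$$
C^\bullet=\bigl[\rH^0(\cY,\bW_k)\stackrel{\nabla}{\lra}\rH^0(\cY,\bW_k\otimes\Omega)\bigr]
$$
computes $\rH^\ast_\dR(\cY,\bW_k)$. For $i$ large, its slope $\le b$ part lies in the subcomplex
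$$
C_i^\bullet=\bigl[\rH^0(\cY,\Fil_i\bW_k)\lra\rH^0(\cY,\Fil_{i+1}\bW_k\otimes\Omega)\bigr].
$$
\end{itemize}

Here $U_p$ acts on $C^\bullet$ by pull-back and trace. On $C^1_{-1}=\rH^0(\cY,\omega^{k+2})$ this is the usual operator.

\begin{lemma}\label{lemma:acyclic}
Let $\cF$ be $\Fil_i\bW_k$ or $\Fil_i\bW_k\otimes\Omega$, and write $\cF\ho\cB_s$ for $\cF\otimes_{S\ho\cO}(S\ho\cB_s)$. This sheaf has no higher cohomology on $\cY_{\C_p,\pke}$, and its global sections are $\rH^0(\cY,\cF)\ho(B_\dR^+/t^s)$.
\end{lemma}

\begin{proof}
By d\'evissage we may take $s=1$. After passing to a finite Galois cover, we may take $\cF=S\ho\cO$. Filter $\cB_1$ by the sheaves $\mathrm{Sym}^e\cE$, whose graded pieces are $\hw^{2e}(-e)$. By Lemma \ref{lemma:boundary}, each $S\ho\hw^{2e}(-e)$ has cohomology only in degrees $0$ and $1$. For $e\ge1$ the connecting map from $\rH^0$ of the $e$-th piece to $\rH^1$ of the $(e-1)$-st is $e\partial$, which is bijective. In the colimit only $\rH^0$ of the piece $e=0$ survives.
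\end{proof}

The next lemma is a form of the overconvergent projection of \cite[\S3.9]{AI2}.

\begin{lemma}\label{lemma:projection}
If (\ref{eq:hyp}) holds, then $\rH^0(\cY,\omega^{k+2})^{(b)}\to\rH^1_\dR(\cY,\bW_k)^{(b)}$ is bijective.
\end{lemma}

\begin{proof}
For $i\ge0$, both terms of $C_i^\bullet/C_{i-1}^\bullet$ embed in $\rH^0(\cY,\omega^{k-2i})$. An isogeny of degree $p$ acts by $p$ on $\det\rH_E$, so $U_p$ acts on both terms as $p^{i+1}$ times the usual operator. The latter has norm $\le1$ on $q$-expansions. Hence $P(U_p)$ is injective on $C_i^\bullet/C_{i-1}^\bullet$ if $i\ge b$ and $P$ has slope $\le b$. By (E) and descending induction, the slope $\le b$ part of $C^\bullet$ lies in $C_{b-1}^\bullet$.

By the Leibniz rule, $\nabla\colon\Gr_i\bW_k\to\Gr_{i+1}\bW_k\otimes\Omega$ is $u-i$ times the Kodaira-Spencer isomorphism. So (\ref{eq:hyp}) makes $C_{-1}^\bullet\subset C_{b-1}^\bullet$ a quasi-isomorphism. The slope projector preserves both complexes, and applying it gives the claim.
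\end{proof}

\subsection{Proof of Theorem \ref{thm:dR}.}

{\bf Step 1.} {\it The $k$-th power of $\iota$.} Modulo $\Fil^s$ write
$$
\iota(e_0+ze_1)=a(z)\,\eta+a'(z)\,\eta',
$$
where $a$ and $a'$ are polynomials of degree $\le1$ over $\cB_s^+$. By (D), modulo $\Fil^1$ we have $a'=0$ and $a=(1+z\fz)\fs/\eta$. Spectral radii can be computed modulo a nilpotent ideal, so $a-1$ has spectral radius $\le|p^n|$ in $\cB_s^+\langle z\rangle$. We can therefore define
$$
\iota(e_0+ze_1)^k=\sum_{i=0}^{s-1}\binom ui\,a(z)^{u-i}\,a'(z)^i\,\eta^{k-i}(\eta')^i .
$$
This is the whole binomial expansion, because $(a')^s=0$. It is an analytic function of $z$ on the closed unit disk. By (E) it is independent of $\eta$ and $\eta'$. It is horizontal, because $\nabla(v^k)=u\,v^{k-1}\nabla v$ and $\nabla\iota=0$. Put
$$
\zeta_s(\mu)=\mu\bigl(z\mapsto\iota(e_0+ze_1)^k\bigr)\qquad(\mu\in D).
$$
Since $g^\ast(e_0+ze_1)=(\alpha+\gamma z)e_0+(\beta+\delta z)e_1$, we have $g^\ast\zeta_s(\mu)=\zeta_s(\mu|g)$. So $\zeta_s$ descends to a map of complexes of sheaves
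$$
\zeta_s\colon\bD_k\lra\Bigl[\Fil_{s-1}\bW_k\ho\cB_s\stackrel{\nabla}{\lra}(\Fil_s\bW_k\otimes\Omega)\ho\, t^{-1}\cB_s\Bigr],
$$
where $t^{-1}\cB_s=\Fil^{-1}\OB/\Fil^{s-1}$. These maps are compatible with one another, with the Galois action and with isogenies.

\medskip
\noindent
{\bf Step 2.} {\it The map $\rho_k$.} By Lemma \ref{lemma:acyclic}, the first hypercohomology group of the target of $\zeta_s$ is the cokernel of
$$
\nabla\otimes1\colon C_{s-1}^0\ho\bigl(B_\dR^+/t^s\bigr)\lra C_{s-1}^1\ho\bigl(t^{-1}B_\dR^+/t^{s-1}B_\dR^+\bigr).
$$
The projection $C^1\to\rH^1_\dR(\cY,\bW_k)^{(b)}$ is continuous and kills $\nabla C^0$. So restriction to $\cY_{\C_p}$, followed by $\zeta_s$ and this projection, gives an $S$-linear map
$$
\rH^1(\cX_\pke,\bD_k)^{(b)}\lra\rH^1_\dR(\cY,\bW_k)^{(b)}\ho\bigl(t^{-1}B_\dR^+/t^{s-1}B_\dR^+\bigr).
$$
We extend it linearly over $S\ho(B_\dR^+/t^s)$ and define $\rho_k$ as the limit over $s$. Every map used is Galois and Hecke equivariant. This proves a).

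\medskip
\noindent
{\bf Step 3.} {\it Surjectivity.} Assume (\ref{eq:hyp}). Lemma \ref{lemma:projection} identifies the target of $\rho_k$. For $s=1$, the map $\zeta_1$ is $\ev\circ I\colon\bD_k\to\hw^k$ followed by the inclusion of $\hw^k$ in the subcomplex
$$
\bigl[\omega^k\ho\cB_1\lra(\omega^k\otimes\Omega)\ho\,t^{-1}\cB_1\bigr].
$$
On $\cE\subset\cB_1$ the differential of this complex is the projection of the Faltings extension. By (C), the induced map $\rH^1(\cY_{\C_p,\pke},\hw^k)\to\rH^0(\cY,\omega^{k+2})\ho\C_p(-1)$ is therefore $\pm\partial^{-1}$. Thus $\rho_k$ modulo $t$ is $\pm\Psi_{{\rm HT},b}$ twisted by $(-1)$, which is surjective by Theorem \ref{thm:HT}. The source and the target of $\rho_k$ are $t$-adically complete and separated, so $\rho_k$ is surjective. This proves b). \qed

\end{document}
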